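\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{setting}{Setting}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
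\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\indep}{\perp\!\!\!\perp}
\renewcommand{\hat}{\widehat}

\title{\bf Instrumental Variable Bounds and Confidence Bands for\\
Distributional Causal Effects on Arbitrary Responses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Instrumental variable (IV) methods can recover how a treatment changes a whole
response distribution despite hidden confounding, provided that ranks are
similar across treatments and the response is continuous. Many responses, such
as counts, ordinal scores and expenditures with a mass at zero, are not
continuous. Their interventional cumulative distribution functions (CDFs) are
only partially identified, and the identified set can have exponentially many
connected components. We show that for a binary treatment, any instrument and
any response, this set is a complete lattice. Two extremal models therefore
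attain all sharp bounds on distributional, quantile and average effects at once,
and they can be computed in cubic time. With three treatments, approximating a
single sharp bound is NP-hard. For any fixed number of treatments, we then
construct simultaneous confidence bands that are computable in polynomial time
and valid in finite samples without a relevance assumption. For a binary
treatment they converge to the sharp bounds under every distribution. If the
instrument has strength $\kappa$ and the atoms of the response have mass at most
$h$, their width is of order $(h+n^{-1/2})/\kappa$. No valid band improves on
this order in general.
\end{abstract}

\section{Introduction}

A treatment can leave the mean of a response unchanged and still alter its
spread or its tails. Distributional causal effects describe such changes by
comparing interventional CDFs. The responses for which these comparisons matter
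often have atoms. Health expenditures are zero for many people, doctor visits
are counts, disease severity is ordinal, incomes are bracketed, and survival
times are cut off at the end of a study. When the interventional CDFs are point
identified, as in a randomized experiment, atoms are no obstacle to inference
\citep{cfmw2020}. Under hidden confounding they change what can be learned.

The main IV approach to population-level distributional effects is the
instrumental variable quantile regression (IVQR) model of \citet{ch2005}, which
rests on rank similarity. For continuous responses it gives point identification
under suitable relevance conditions \citep{ch2013,vuong2017,nasr2023,feng2024}.
Our starting point is the work of \citet{kook2024}. They formulate the problem
in a structural causal model (SCM) and estimate the interventional CDFs by making
the residual $F_D(Y)$ uniform and independent of the instrument. They show by
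example that this criterion breaks down for a binary response, and they leave
discrete and censored responses, covariates and confidence statements open.
\citet{chesher2010} showed that discrete responses lead to partial
identification. \citet{cs2012} described the identified set for ordered
responses as a union of convex pieces, indexed by the orderings of the unknown
thresholds, and explored numerically how it shrinks when the categories are
refined. General characterizations by moment inequalities are given by
\citet{ch2013} and \citet{cr2017}. These results decide whether a given candidate
is compatible with the data. To obtain bounds on an effect one still has to
search through the orderings \citep[see also][]{gu2023}, and with two treatments
and $\ell$ categories there are $\binom{2\ell-2}{\ell-1}$ of them. Other
approaches to discrete responses replace rank similarity by a copula restriction
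\citep{cfhw2024} or drop it \citep{song2024}.

In this work, we show that the search can be avoided. For a binary treatment,
the identified set is a complete lattice, whatever the distributions of the
response and the instrument (Theorem~\ref{thm:lattice}). Its least and greatest
elements take the place of the unique solution in the point identified case.
They attain the sharp bounds on every usual scale and at every response value
simultaneously, and a propagation algorithm finds them in time cubic in $\ell$.
This tractability ends at two treatments: with three, even a rough approximation
of one sharp bound is NP-hard (Theorem~\ref{thm:hard}). Inference at the optimal
rate nevertheless remains tractable for any fixed number of treatments. We
construct bands that are valid in finite samples and, for a binary treatment or a
continuous response, asymptotically sharp under every distribution
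(Theorem~\ref{thm:cover}). Their width is of order $(h+n^{-1/2})/\kappa$
(Theorem~\ref{thm:width}), and both terms are unavoidable
(Theorem~\ref{thm:lower}). An atom of mass $h$ thus costs as much as a sampling
error of size $h$.

Section~\ref{sec:dce} sets up the model. Section~\ref{sec:id} contains the
results on the identified set and compares them with earlier work.
Section~\ref{sec:band} introduces the bands and the algorithms, and
Section~\ref{sec:disc} discusses what remains open. All proofs are in
Appendix~\ref{app:proofs}.

\section{Distributional causal effects}\label{sec:dce}

We use the IV-SCM of \citet{kook2024}, without the requirement of absolute
continuity and with any finite number of treatments.

\begin{setting}[IV-SCM with an arbitrary response]\label{setting}
Let $\calD=\{0,\dots,K-1\}$ with $K\geq2$, let $\calY\subset\RR$ be compact, and
let $\calZ$ and $\mathcal H$ be Borel subsets of Euclidean spaces. The instrument
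$Z\in\calZ$, hidden confounder $H\in\mathcal H$, treatment $D\in\calD$ and
response $Y\in\calY$ satisfy
\[
Z\coloneqq N_Z,\qquad H\coloneqq N_H,\qquad D\coloneqq f(Z,H,N_D),\qquad
Y\coloneqq g_D(H,N_Y),
\]
where $N_Z\indep N_H$ and $(N_Z,N_D)\indep N_Y\mid N_H$. We write $P$ for the law
of $(Z,D,Y)$ and observe $n$ independent draws $(Z_i,D_i,Y_i)$ from $P$.
\end{setting}

The response may be discrete, continuous or mixed. An unbounded response is
covered by applying $\arctan$ and closing the range, in which case the bounds may
put mass at $\pm\infty$. Let $\calF$ be the set of CDFs $F:\RR\to[0,1]$ of
distributions on $\calY$. It is compact under weak convergence. The quantile
function of $F_d\in\calF$ is $Q_d(\tau)\coloneqq\min\{y\in\calY:F_d(y)\geq\tau\}$.
For $\tau\in(0,1)$, we have $Q_d(\tau)\leq y$ if and only if $\tau\leq F_d(y)$.

\begin{definition}[Interventional quantities]\label{def:effects}
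The \emph{interventional CDF} under treatment $d$ is
$F_d^*(y)\coloneqq\Prob(g_d(H,N_Y)\leq y)$, and $Q_d^*$ is its quantile function.
For $K=2$, the distributional, quantile, Doksum and average causal effects are
\begin{align*}
\operatorname{DCE}(y)&\coloneqq F_1^*(y)-F_0^*(y),&
\operatorname{QCE}(\tau)&\coloneqq Q_1^*(\tau)-Q_0^*(\tau),\\
\operatorname{DOK}(y)&\coloneqq Q_0^*(F_1^*(y))-y,&
\operatorname{ACE}&\coloneqq\textstyle\int(F_0^*(y)-F_1^*(y))\dd y.
\end{align*}
\end{definition}

\section{Identifying distributional causal effects}\label{sec:id}

\subsection{Identification assumptions}

When the response has atoms, it no longer determines the rank of a unit. Rank
similarity is therefore stated for latent ranks, as in \citet{ch2013}.

\begin{assumption}[Rank similarity]\label{asmp}
There are standard uniform variables $U_d$, $d\in\calD$, each a measurable
function of $(H,N_Y)$, such that $g_d(H,N_Y)=Q_d^*(U_d)$ almost surely and the
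conditional law of $U_d$ given $H$ does not depend on $d$. If all $U_d$ coincide,
we speak of \emph{rank invariance}.
\end{assumption}

The assumption is preserved when $Y$ is replaced by a nondecreasing function of
$Y$, for instance by rounding or by censoring at a fixed value. We do not
restrict the treatment assignment, and the instrument need not be relevant.

\begin{definition}[Identified set]
The \emph{identified set} $\calI(P)\subseteq\calF^K$ consists of the tuples
$F=(F_d)_{d\in\calD}$ that are the interventional CDFs of some IV-SCM satisfying
Assumption~\ref{asmp} with observational law $P$. The \emph{sharp bounds} are
$\underline B_d(y)\coloneqq\inf_{F\in\calI(P)}F_d(y)$ and
$\overline B_d(y)\coloneqq\sup_{F\in\calI(P)}F_d(y)$.
\end{definition}

\begin{lemma}[Rank representation]\label{lem:rank}
Under Assumption~\ref{asmp}, the rank $U\coloneqq U_D$ is standard uniform and
independent of $Z$, and $Y=Q_D^*(U)$. Conversely, let $F\in\calF^K$ and suppose
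that $(Z,D,Q_D(U))\sim P$ for some $(Z,D,U)$ with $U$ standard uniform and
independent of $Z$. Then $F\in\calI(P)$, and $F$ is attained under rank
invariance.
\end{lemma}

\subsection{Identification result}

For a Borel set $S\subseteq\calZ$ with $\Prob(Z\in S)>0$ and a vector
$\by=(y_d)_{d\in\calD}$, let
\[
G_d(y\mid S)\coloneqq\Prob(Y\leq y,D=d\mid Z\in S),\qquad
G(\by\mid S)\coloneqq\sum_{d\in\calD}G_d(y_d\mid S).
\]
Uniformity and independence of $F_D(Y)$ are replaced by two families of
inequalities:
\begin{align}
&\min_d F_d(y_d)\leq G(\by\mid S)\leq\max_dF_d(y_d)
&&\text{for all $\by$ and $S$},\label{eq:between}\\
&F_d(y')-F_d(y)\geq G_d(y'\mid S)-G_d(y\mid S)
&&\text{for all $d$, $y<y'$ and $S$}.\label{eq:within}
\end{align}

\begin{proposition}[Inequalities]\label{prop:ineq}
Every $F\in\calI(P)$ satisfies \eqref{eq:between} and \eqref{eq:within}. If
$K=2$, every $F\in\calF^2$ that satisfies both belongs to $\calI(P)$. If $Y$ has
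no atoms under $P$, then \eqref{eq:between} alone is sufficient, for every $K$.
\end{proposition}

A proof is given in Appendix~\ref{proof:ineq}. The constraint \eqref{eq:between}
is not convex, and the identified set can be badly disconnected.

\begin{example}[Rounded response]\label{ex}
Let $\ell\geq2$ and $\kappa\in(0,1/3]$. Consider the IV-SCM
\[
D\coloneqq\mathbf 1\{N_D\leq\tfrac12+(Z-\tfrac12)\kappa\},\qquad
Y\coloneqq\lceil\ell H\rceil,
\]
with $\calY=\{1,\dots,\ell\}$ and independent $Z\sim\operatorname{Bernoulli}(1/2)$
and $H,N_D\sim\operatorname{Uniform}(0,1)$. Denote its observational law by
$P_{\ell,\kappa}$. For $\kappa\leq1/5$, the set $\calI(P_{\ell,\kappa})$ has at
least $2^{\lfloor\ell/3\rfloor}$ connected components
(Appendix~\ref{proof:ex}).
\end{example}

The set nevertheless has a simple order structure. For $K=2$, write
\[
F\preceq F'\quad\iff\quad F_0\leq F_0'\ \text{ and }\ F_1\geq F_1'
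\ \text{ pointwise}.
\]
Thus $F'$ is more favourable to the treatment: its untreated response is
stochastically smaller and its treated response is stochastically larger. The
corresponding pointwise join and meet are
\[
F\vee F'\coloneqq(\max\{F_0,F_0'\},\min\{F_1,F_1'\}),\qquad
F\wedge F'\coloneqq(\min\{F_0,F_0'\},\max\{F_1,F_1'\}).
\]

\begin{theorem}[Extremal models]\label{thm:lattice}
Assume Setting~\ref{setting} with $K=2$ and Assumption~\ref{asmp}. Then
$\calI(P)$ is closed under $\vee$ and $\wedge$ and is a complete lattice. In
particular, there are $F^-,F^+\in\calI(P)$ such that
\[
F^-\preceq F\preceq F^+\qquad\text{for all }F\in\calI(P).
\]
If $|\calY|=\ell$ and $|\calZ|=J$, then $F^-$ and $F^+$ can be computed from $P$
with $O(\ell^3+J\ell^2)$ arithmetic operations.
\end{theorem}

A proof is given in Appendix~\ref{proof:lattice}. Along $\preceq$, the DCE and
DOK decrease and the QCE and ACE increase. Under rank invariance, the individual
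effect is $Q_1(U)-Q_0(U)$, which also increases. Together with
Lemma~\ref{lem:rank}, this gives the following.

\begin{corollary}[All bounds at once]\label{cor:effects}
Under the assumptions of Theorem~\ref{thm:lattice}, the sharp bounds on $F_0^*$,
$F_1^*$ and every effect in Definition~\ref{def:effects} are their values at
$F^-$ and $F^+$, simultaneously for all $y$ and $\tau$. Under rank invariance,
the same holds for the CDF of the individual effect, and hence for the
probabilities of benefit and harm. The interventional CDFs are point identified
if and only if $F^-=F^+$.
\end{corollary}

\subsection{More than two treatments}

Unless $\mathrm P=\mathrm{NP}$, no comparable algorithm exists for three
treatments, even if the model is known to be correct.

\begin{theorem}[Three treatments]\label{thm:hard}
Let $K=3$. Given finite sets $\calY$ and $\calZ$, a table $P$ of rational
probabilities with $\calI(P)\neq\emptyset$, and a value $y\in\calY$, it is
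NP-hard to compute $\overline B_1(y)$ to within an additive error of $1/8$.
\end{theorem}

The proof, in Appendix~\ref{proof:hard}, reads ranks as times and instrument
values as machines in a scheduling problem. The hard instances have large atoms
and many instrument values. Theorem~\ref{thm:width} below shows that the
tractable constraint \eqref{eq:between} already gives narrow bounds when the
atoms are small and the instrument is relevant.

\subsection{Relation to the IVQR model and ordered choice}

The first half of Lemma~\ref{lem:rank} also holds in the IVQR model
\citep[Theorem~1]{ch2013}, and the rank invariant models in its second half are
IVQR models. The two frameworks therefore have the same identified set, and our
results apply to both. For finite $\calY$, it is also the identified set of the
ordered choice model of \citet{cs2012}.

Lemma~\ref{lem:rank} and Proposition~\ref{prop:ineq} are not new in substance.
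Inequalities of this kind go back to \citet{chesher2010} and \citet{cs2012}, and
sharp characterizations in much greater generality are due to \citet{cr2017}. We
include short proofs because we need this particular form. To our knowledge, the
lattice structure, its consequences and Theorem~\ref{thm:hard} are new.
Simultaneously attained bounds are known in the changes-in-changes model
\citep{athey2006}, where the ordering of the thresholds is read off the data. The
device of reversing the order in one of two coordinates is familiar from duopoly
games \citep{vives1990}. The contrast between two and three treatments parallels
the one between two and three jobs in shop scheduling
\citep{akers1956,brucker1999}, although our reduction does not use those results.

\section{Distributional IV confidence bands}\label{sec:band}

We now relax \eqref{eq:between} and \eqref{eq:within} by the sampling error. Fix
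Borel sets $S_1,\dots,S_J\subseteq\calZ$, which we call cells. For a discrete
instrument, these are its values. Let $n_j$ be the number of observations with
$Z_i\in S_j$, and let $\hat G_d$ and $\hat G$ be the empirical versions of $G_d$
and $G$. Cells with $n_j=0$ impose no constraints.

\begin{definition}[Distributional IV band]\label{def:band}
For $\alpha\in(0,1)$, put $\eps_j\coloneqq\sqrt{\log(2J/\alpha)/(2n_j)}$. Let
$\calC_n$ be the set of $F\in\calF^K$ such that, for all $\by$ and $j$,
\begin{equation}\label{eq:ebetween}
\min_dF_d(y_d)-\eps_j\leq\hat G(\by\mid S_j)\leq\max_dF_d(y_d)+\eps_j
\end{equation}
and, if $K=2$, for all $d$, $y<y'$ and $j$,
\begin{equation}\label{eq:ewithin}
F_d(y')-F_d(y)\geq\hat G_d(y'\mid S_j)-\hat G_d(y\mid S_j)-2\eps_j.
\end{equation}
The band has endpoints $\underline F_d(y)\coloneqq\inf_{F\in\calC_n}F_d(y)$ and
$\overline F_d(y)\coloneqq\sup_{F\in\calC_n}F_d(y)$.
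\end{definition}

The calibration uses only the known law of the latent ranks, an idea that also
underlies the finite-sample tests of \citet{chj2009} and \citet{li2022}. Here the
test is inverted over all tuples of CDFs, and Section~\ref{sec:comp} shows how to
do this exactly.

\begin{theorem}[Coverage and asymptotic sharpness]\label{thm:cover}
Assume Setting~\ref{setting} and Assumption~\ref{asmp}.
\begin{enumerate}
\item[(i)] For every $n$ and $F\in\calI(P)$, we have
$\Prob(F\in\calC_n)\geq1-\alpha$. If $K=2$, the band contains all of $\calI(P)$
with probability at least $1-2\alpha$.
\item[(ii)] Suppose that $K=2$ or that $Y$ has no atoms. Let the cells be the
first $J_n$ members of a countable algebra that generates the Borel sets of
$\calZ$, and use level $\alpha_n$, where $J_n\to\infty$, $\alpha_n\to0$ and
$\log(J_n/\alpha_n)=o(n)$. Then $\underline F_d(y)\to\underline B_d(y)$ and
$\overline F_d(y)\to\overline B_d(y)$ in probability at every continuity point of
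the respective limit.
\item[(iii)] Suppose that $K=2$, that $\calY$ and $\calZ$ are finite, that the
cells are the instrument values and that $\alpha$ is fixed. Then the band exceeds
the sharp bounds by at most $O_P(n^{-1/2})$, uniformly in $d$ and $y$.
\end{enumerate}
\end{theorem}

A proof is given in Appendix~\ref{proof:cover}. By (i), rejecting the model when
$\calC_n=\emptyset$ is a level-$\alpha$ specification test.

The width of the band depends on the largest atom and on the strength of the
instrument. Suppose that all cells have positive probability. For
$\bv\in[0,1]^K$, let $A_j(\bv)\coloneqq\Prob(U\leq v_D\mid Z\in S_j)$ and
$A(\bv)\coloneqq(A_j(\bv))_{j\leq J}$. Write $\operatorname{osc}$ for the largest
minus the smallest entry of a vector, and define
\[
h\coloneqq\max_{d,y}\{F_d^*(y)-F_d^*(y-)\},\qquad
\rho(t)\coloneqq\min\{\operatorname{osc}A(\bv):\operatorname{osc}\bv=t\}.
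\]
The function $\rho$ measures how clearly the instrument detects a misalignment of
size $t$ between the ranks under different treatments. We say that the instrument
has \emph{strength $\kappa$ up to $r$} if $\rho(t)\geq\kappa t$ for all
$t\in(0,r]$, where $\kappa,r\in(0,1]$.

\begin{proposition}[Relevance]\label{prop:rel}
Let $\Pi(u)$ be the matrix with entries
$\Pi_{j,d}(u)\coloneqq\Prob(D=d\mid U=u,Z\in S_j)$. If $K=2$ and
$\Pi_{2,1}-\Pi_{1,1}\geq\kappa$, the instrument has strength $\kappa$ up to $1$.
For any $K$, if $\Pi$ is continuous and of rank $K$ on $[0,1]$, the instrument
has strength $\kappa$ up to $r$ for some $\kappa,r>0$.
\end{proposition}

In a trial without defiers, the first condition says that compliers make up at
least a share $\kappa$ of the units at each rank.

\begin{theorem}[Width]\label{thm:width}
Assume Setting~\ref{setting} and Assumption~\ref{asmp}. For $\beta\in(0,\alpha]$,
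let
\[
\eps\coloneqq\max_j\sqrt{\log(2KJ/\beta)/(2n_j)},\qquad
\delta\coloneqq Kh+(K+1)\eps.
\]
With probability at least $1-\beta$, all $F\in\calC_n$ and all $t\in(0,1]$ with
$\rho(t)>2\delta$ satisfy
\[
\max_d\lVert F_d-F_d^*\rVert_\infty\leq t+\delta.
\]
In particular, the left side is at most $3\delta/\kappa$ if the instrument has
strength $\kappa$ up to $r$ and $2\delta<\kappa r$. The same bounds hold
deterministically for all $F\in\calI(P)$, with $\delta=Kh$.
\end{theorem}

Both results are proved in Appendix~\ref{proof:width}. For $h=0$, the last
statement gives global identification from a rank condition along the true ranks
only. Conclusions of this kind were obtained by \citet{feng2024} and
\citet{nasr2023}, and our proof shares with \citet{feng2024} the idea of
following a monotone solution across all quantiles. Theorem~\ref{thm:width} makes
the argument stable under atoms and sampling error. It needs no densities, no
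smoothness of $F^*$ and no preliminary estimator.

For fixed cells, the band thus has width $O_P((h+n^{-1/2})/\kappa)$, and any
element of $\calC_n$ is an estimator with this accuracy. In Example~\ref{ex} we
have $h=1/\ell$ and strength $\kappa$ up to $1$. There the order cannot be
improved.

\begin{theorem}[Lower bound]\label{thm:lower}
Consider any band that contains $F^*$ with probability at least $1-\alpha$ in
every IV-SCM with $\calD=\calZ=\{0,1\}$ and $\calY=\{1,\dots,\ell\}$ that
satisfies Assumption~\ref{asmp}. For every $n\geq1$, $\ell\geq2$ and
$\kappa\in(0,1/3]$, its maximal width is at least
\[
\frac1{63}\min\Big\{1,\frac{\ell^{-1}+n^{-1/2}}{\kappa}\Big\}
\]
with probability at least $3/4-2\alpha$ under $P_{\ell,\kappa}$.
\end{theorem}

A proof is given in Appendix~\ref{proof:lower}. Together with
Theorem~\ref{thm:width}, it also shows that $\calI(P_{\ell,\kappa})$ has diameter
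of exact order $\min\{1,1/(\kappa\ell)\}$. This gives a rate for the kind of
shrinkage that \citet{cs2012} observed numerically.

The band extends to conditional effects given observed covariates $X$.

\begin{corollary}[Covariates]\label{cor:cov}
Suppose that Setting~\ref{setting} and Assumption~\ref{asmp} hold conditionally
on $X$, with interventional CDFs $F_d^*(\cdot\mid x)$. Let the cells be sets of
values of $(X,Z)$ on which
$\max_d\lVert F_d^*(\cdot\mid x)-F_d^*(\cdot\mid x_0)\rVert_\infty\leq\eta$.
Replace $\eps_j$ by $\eps_j+\eta$ and $\eps$ by $\eps+\eta$. Then $\calC_n$
contains $F^*(\cdot\mid x_0)$ with probability at least $1-\alpha$, and the
bounds on $\calC_n$ in Theorem~\ref{thm:width} hold for $F^*(\cdot\mid x_0)$.
\end{corollary}

For instance, let $X\in\RR^p$, and let $F_d^*(y\mid\cdot)$ be H\"older with known
exponent $s\leq1$ and known constant. Take cells of radius $b=n^{-1/(2s+p)}$
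around $x_0$. If they have probability of order $b^p$ and the instrument has
strength $\kappa$ up to a fixed $r$ on them, the width is
$O_P((h+n^{-s/(2s+p)})/\kappa)$.

\subsection{Computational details}\label{sec:comp}

Partition $\calY$ into $\ell\leq2n+1$ consecutive classes: the distinct observed
responses and the nonempty gaps around them. Let $p_{d,i}$ be the mass that $F_d$
gives to the first $i$ classes, and index $\hat G_d$ and $\hat G$ in the same
way. For $\bi\in\{0,\dots,\ell\}^K$, define the nondecreasing functions
\[
m(\bi)\coloneqq\min\big\{1,\min_j(\hat G(\bi\mid S_j)+\eps_j)\big\},\qquad
M(\bi)\coloneqq\max\big\{0,\max_j(\hat G(\bi\mid S_j)-\eps_j)\big\}.
\]
Then \eqref{eq:ebetween} becomes
\begin{equation}\label{eq:finite}
\min_dp_{d,i_d}\leq m(\bi)\quad\text{and}\quad\max_dp_{d,i_d}\geq M(\bi)
\qquad\text{for all }\bi.
\end{equation}
For $i<k$, let $e_d(i,k)$ be the positive part of
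$\max_j\{\hat G_d(k\mid S_j)-\hat G_d(i\mid S_j)-2\eps_j\}$. Let $w_d(i,k)$ be
the largest sum of $e_d$ along an increasing chain from $i$ to $k$, with
$w_d(i,i)=0$. Monotonicity and \eqref{eq:ewithin} together become
\begin{equation}\label{eq:incr}
p_{d,k}-p_{d,i}\geq w_d(i,k)\qquad\text{for all $d$ and }i\leq k.
\end{equation}

For $K=2$, Algorithm~\ref{alg} starts from the pair that is most favourable to
the treatment and retreats only when a constraint forces it to. This is
constraint propagation of the kind used for max-closed relations by
\citet{jeavons1995}. The least element is found by exchanging the treatment
labels. For $K\geq3$, we search for monotone paths in a grid, as in the
free-space method of \citet{alt1995}.

\begin{algorithm}[t]
\caption{Greatest feasible pair for a binary treatment.}\label{alg}
\begin{algorithmic}[1]
\Require $m$, $M$, $w_0$, $w_1$
\State $a_i\gets1-w_0(i,\ell)$ and $b_i\gets w_1(0,i)$ for $i=0,\dots,\ell$
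\State $a_0\gets\min\{a_0,0\}$ and $b_\ell\gets\max\{b_\ell,1\}$
\While{a rule below applies to a pair $(i,k)$ on which it has not been used}
\State (R0) if $b_k>m(i,k)$, set $a_r\gets\min\{a_r,m(i,k)-w_0(r,i)\}$ for all
$r\leq i$
\State (R1) if $a_i<M(i,k)$, set $b_r\gets\max\{b_r,M(i,k)+w_1(k,r)\}$ for all
$r\geq k$
\EndWhile
\State \Return $(p_0,p_1)=(a,b)$ if $a_0=b_0=0$ and $a_\ell=b_\ell=1$, and
`empty' otherwise
\end{algorithmic}
\end{algorithm}

\begin{proposition}[Computation]\label{prop:comp}
Given the table of $\hat G_d$, one can decide whether $\calC_n$ is empty and
compute the band exactly with $O(\ell^3+J\ell^2)$ operations if $K=2$, and with
$O(KJ(\ell+1)^K)$ operations if $K\geq3$.
\end{proposition}

A proof is given in Appendix~\ref{proof:comp}. By Theorem~\ref{thm:width},
rounding a continuous response beforehand to a fixed grid whose classes have
interventional mass $O(n^{-1/2})$ does not change the order of the width bound.

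\section{Discussion and outlook}\label{sec:disc}

For a binary treatment, what an instrument reveals about the size of
distributional causal effects under rank similarity is summarized by two models.
They exist for every response and instrument, they can be computed exactly, and
they come with finite-sample confidence bands. This answers the questions of
\citet{kook2024} on discrete responses and on confidence statements, and it
covers censoring at a fixed value and conditional effects given covariates. With
more treatments, sharp bounds are intractable in general, while bands of the
optimal order remain computable.

Several questions remain. For $K\geq3$ and a response with atoms, our band need
not converge to the sharp bounds, and Theorem~\ref{thm:hard} says nothing about a
fixed number of instrument values. The rate in Theorem~\ref{thm:cover}(iii) holds
at each $P$ and is not claimed to be uniform. We have not optimized constants or
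studied the bands numerically. Random censoring and continuous treatments are not
treated here.

\begin{thebibliography}{99}\small
\bibitem[Akers(1956)]{akers1956}
S.~B. Akers. A graphical approach to production scheduling problems.
\emph{Operations Research}, 4:244--245, 1956.
\bibitem[Alt and Godau(1995)]{alt1995}
H.~Alt and M.~Godau. Computing the Fr\'echet distance between two polygonal
curves. \emph{International Journal of Computational Geometry \& Applications},
5:75--91, 1995.
\bibitem[Athey and Imbens(2006)]{athey2006}
S.~Athey and G.~W. Imbens. Identification and inference in nonlinear
difference-in-differences models. \emph{Econometrica}, 74:431--497, 2006.
\bibitem[Brucker et~al.(1999)]{brucker1999}
P.~Brucker, S.~A. Kravchenko, and Y.~N. Sotskov. Preemptive job-shop scheduling
problems with a fixed number of jobs. \emph{Mathematical Methods of Operations
Research}, 49:41--76, 1999.
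\bibitem[Chernozhukov and Hansen(2005)]{ch2005}
V.~Chernozhukov and C.~Hansen. An IV model of quantile treatment effects.
\emph{Econometrica}, 73:245--261, 2005.
\bibitem[Chernozhukov and Hansen(2013)]{ch2013}
V.~Chernozhukov and C.~Hansen. Quantile models with endogeneity. \emph{Annual
Review of Economics}, 5:57--81, 2013.
\bibitem[Chernozhukov et~al.(2009)]{chj2009}
V.~Chernozhukov, C.~Hansen, and M.~Jansson. Finite sample inference for quantile
regression models. \emph{Journal of Econometrics}, 152:93--103, 2009.
\bibitem[Chernozhukov et~al.(2020)]{cfmw2020}
V.~Chernozhukov, I.~Fern\'andez-Val, B.~Melly, and K.~W\"uthrich. Generic
inference on quantile and quantile effect functions for discrete outcomes.
\emph{Journal of the American Statistical Association}, 115:123--137, 2020.
\bibitem[Chernozhukov et~al.(2024)]{cfhw2024}
V.~Chernozhukov, I.~Fern\'andez-Val, S.~Han, and K.~W\"uthrich. Estimating causal
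effects of discrete and continuous treatments with binary instruments.
arXiv:2403.05850, 2024.
\bibitem[Chesher(2010)]{chesher2010}
A.~Chesher. Instrumental variable models for discrete outcomes.
\emph{Econometrica}, 78:575--601, 2010.
\bibitem[Chesher and Rosen(2017)]{cr2017}
A.~Chesher and A.~M. Rosen. Generalized instrumental variable models.
\emph{Econometrica}, 85:959--989, 2017.
\bibitem[Chesher and Smolinski(2012)]{cs2012}
A.~Chesher and K.~Smolinski. IV models of ordered choice. \emph{Journal of
Econometrics}, 166:33--48, 2012.
\bibitem[Feng(2024)]{feng2024}
J.~Feng. Matching points: Supplementing instruments with covariates in triangular
models. \emph{Journal of Econometrics}, 238, 2024. arXiv:1904.01159.
\bibitem[Gu and Russell(2023)]{gu2023}
J.~Gu and T.~M. Russell. Partial identification in nonseparable binary response
models with endogenous regressors. \emph{Journal of Econometrics}, 235, 2023.
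arXiv:2101.01254.
\bibitem[Hoffman(1952)]{hoffman1952}
A.~J. Hoffman. On approximate solutions of systems of linear inequalities.
\emph{Journal of Research of the National Bureau of Standards}, 49:263--265,
1952.
\bibitem[Jeavons and Cooper(1995)]{jeavons1995}
P.~G. Jeavons and M.~C. Cooper. Tractable constraints on ordered domains.
\emph{Artificial Intelligence}, 79:327--339, 1995.
\bibitem[Kook and Pfister(2024)]{kook2024}
L.~Kook and N.~Pfister. Instrumental variable estimation of distributional causal
effects. arXiv:2406.19986, 2024.
\bibitem[Li and Henry(2022)]{li2022}
L.~Li and M.~Henry. Finite sample inference in incomplete models.
arXiv:2204.00473, 2022.
\bibitem[Massart(1990)]{massart1990}
P.~Massart. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality.
\emph{Annals of Probability}, 18:1269--1283, 1990.
\bibitem[Nasr-Esfahany et~al.(2023)]{nasr2023}
A.~Nasr-Esfahany, M.~Alizadeh, and D.~Shah. Counterfactual identifiability of
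bijective causal models. In \emph{International Conference on Machine Learning},
2023.
\bibitem[Song et~al.(2024)]{song2024}
Y.~Song, F.~R. Guo, K.~C.~G. Chan, and T.~S. Richardson. The categorical
instrumental variable model: Characterization, partial identification, and
statistical inference. arXiv:2405.09510, 2024.
\bibitem[Vives(1990)]{vives1990}
X.~Vives. Nash equilibrium with strategic complementarities. \emph{Journal of
Mathematical Economics}, 19:305--321, 1990.
\bibitem[Vuong and Xu(2017)]{vuong2017}
Q.~Vuong and H.~Xu. Counterfactual mapping and individual treatment effects in
nonseparable models with binary endogeneity. \emph{Quantitative Economics},
8:589--610, 2017.
\end{thebibliography}

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proofs of Lemma~\ref{lem:rank} and Proposition~\ref{prop:ineq}}
\label{proof:ineq}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
The treatment is a function of $(Z,H,N_D)$, and $(Z,N_D)\indep N_Y\mid H$. Hence
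\[
\Prob(U\leq u\mid Z,H,N_D)=\sum_d\mathbf 1\{D=d\}\Prob(U_d\leq u\mid H)
=\Prob(U_0\leq u\mid H).
\]
As $Z\indep H$, we obtain $\Prob(U\leq u\mid Z)=u$. For the converse, take $H=U$
and $g_d(H,N_Y)=Q_d(H)$. Let $N_D$ be an independent standard uniform variable,
and let $f(z,u,\cdot)$ be the quantile function of $D$ given $(Z,U)=(z,u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ineq}]
Let $F\in\calI(P)$. By Lemma~\ref{lem:rank}, up to null sets
$\{Y\leq y_D\}=\{U\leq F_D(y_D)\}$, so that
\begin{equation}\label{eq:incl}
\begin{gathered}
\{U\leq\min_dF_d(y_d)\}\subseteq\{Y\leq y_D\}\subseteq\{U\leq\max_dF_d(y_d)\},\\
\{y<Y\leq y',D=d\}\subseteq\{F_d(y)<U\leq F_d(y')\}.
\end{gathered}
\end{equation}
Since $U$ is uniform given $Z\in S$, this yields \eqref{eq:between} and
\eqref{eq:within}.

Now let $K=2$ and assume both families of inequalities. For almost every $z$,
they hold at all rational arguments with $G_d(\cdot\mid S)$ replaced by a regular
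conditional version $G_d(\cdot\mid z)$. Otherwise we could take for $S$ a set on
which one of these countably many inequalities fails. For such $z$, define $T_z$
on the countable set $R\coloneqq F_0(\mathbb Q)\cup F_1(\mathbb Q)$ by
\[
T_z(F_1(y))\coloneqq G_1(y\mid z),\qquad
T_z(F_0(y))\coloneqq F_0(y)-G_0(y\mid z).
\]
We claim that $T_z(t)-T_z(s)$ lies between $0$ and $t-s$ for all $s,t\in R$,
whichever representations of $s$ and $t$ are used. This also shows that $T_z$ is
well defined. If $s$ and $t$ come from the same treatment, the claim follows from
\eqref{eq:within} and the monotonicity of $G_d$. If $s=F_0(y_0)$ and
$t=F_1(y_1)$, then $T_z(t)-T_z(s)=G(\by\mid z)-s$, and the claim is
\eqref{eq:between}.

The function $u\mapsto\inf_{s\in R}\{T_z(s)+(u-s)_+\}$ therefore extends $T_z$.
It is nondecreasing, $1$-Lipschitz, zero at $0$ and jointly measurable in
$(z,u)$. Its derivative thus has a jointly measurable version $\pi(z,u)\in[0,1]$.
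Draw $U$ uniform and independent of $Z$, and let $D=1$ with probability
$\pi(Z,U)$. For rational $y$,
\begin{align*}
\Prob(Q_1(U)\leq y,D=1\mid Z=z)&=T_z(F_1(y))=G_1(y\mid z),\\
\Prob(Q_0(U)\leq y,D=0\mid Z=z)&=F_0(y)-T_z(F_0(y))=G_0(y\mid z).
\end{align*}
Hence $(Z,D,Q_D(U))\sim P$, and $F\in\calI(P)$ by Lemma~\ref{lem:rank}.

Finally, let $Y$ have no atoms and assume \eqref{eq:between}. For $\tau\in(0,1)$,
apply it at $y_d=Q_d(\tau)$ and in the limit from the left. This gives
\[
\Prob(Y<Q_D(\tau)\mid Z\in S)\leq\tau\leq\Prob(Y\leq Q_D(\tau)\mid Z\in S),
\]
and the outer terms are equal. As $\{F_D(Y)<\tau\}=\{Y<Q_D(\tau)\}$, the variable
$V\coloneqq F_D(Y)$ is uniform and independent of $Z$. Moreover, $Y=Q_D(V)$
unless $V$ is one of the countably many levels at which some $F_d$ is constant on
an interval. That event is null, so Lemma~\ref{lem:rank} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lattice}}\label{proof:lattice}

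\begin{proof}
Let $F,F'\in\calI(P)$ and $E\coloneqq F\vee F'\in\calF^2$. We check the
conditions of Proposition~\ref{prop:ineq}. If two functions both increase by at
least a given amount between $y$ and $y'$, so do their maximum and their minimum.
Hence $E$ satisfies \eqref{eq:within}.

For \eqref{eq:between}, fix $\by$ and $S$ and put $g\coloneqq G(\by\mid S)$.
Suppose that $E_0(y_0)>g$ and $E_1(y_1)>g$. One of the two pairs, say $F$, has
$F_0(y_0)=E_0(y_0)>g$. It also has $F_1(y_1)\geq E_1(y_1)>g$, which contradicts
\eqref{eq:between} for $F$. Suppose next that $E_0(y_0)<g$ and $E_1(y_1)<g$. One
of the two pairs, say $F$, has $F_1(y_1)=E_1(y_1)<g$. It also has
$F_0(y_0)\leq E_0(y_0)<g$, again a contradiction. Thus $E\in\calI(P)$. Exchanging
the treatment labels gives closure under $\wedge$.

Both families of inequalities pass to weak limits, first at continuity points of
the limit and then everywhere by right-continuity. So $\calI(P)$ is compact. The
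functional $\Lambda(F)\coloneqq\int(F_0-F_1)\dd y$ is weakly continuous, and by
right-continuity it is strictly increasing along $\preceq$. Let $F^+$ maximize it
over $\calI(P)$. For any $F\in\calI(P)$, the pair $F\vee F^+\succeq F^+$ lies in
$\calI(P)$, so it equals $F^+$. Hence $F\preceq F^+$. Likewise, a minimizer $F^-$
is the least element. The upper bounds in $\calI(P)$ of any subset form a
nonempty compact set that is closed under $\wedge$. By the same argument it has a
least element, so the lattice is complete.

For finite $\calY$ and $\calZ$, it suffices to impose \eqref{eq:between} and
\eqref{eq:within} for singletons $S$, as the other cases are averages of these.
They are then \eqref{eq:finite} and \eqref{eq:incr} with $\hat G=G$, $\eps_j=0$
and one class per element of $\calY$. Appendix~\ref{proof:comp} shows that
Algorithm~\ref{alg} finds the greatest solution in the stated time.
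\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}\label{proof:hard}

\begin{proof}
We reduce from 3-SAT with three distinct variables per clause. From a formula we
construct, in polynomial time, an integer $N$ and a table $P$ with
$\calY=\{0,\dots,N+1\}$ and $\calI(P)\neq\emptyset$. With $T\coloneqq30N+1$, we
show that $\overline B_1(N)\geq20N/T$ if the formula is satisfiable and
$\overline B_1(N)\leq12N/T$ otherwise. As $8N/T>1/4$, this proves the theorem.

\paragraph{Step 1: Timetables.}
Let $Z$ be uniform on a finite set, whose elements we call machines. There are
two sequences of jobs, $\mathsf A_0,\dots,\mathsf A_N$ and
$\mathsf B_1,\dots,\mathsf B_{N+1}$. The loads of $\mathsf A_r$ and $\mathsf B_r$
on machine $z$ are $T\,\Prob(Y=r,D=0\mid Z=z)$ and $T\,\Prob(Y=r,D=1\mid Z=z)$.
All remaining probability is put on $(Y,D)=(0,2)$, and we call it idle time.

Let $F\in\calI(P)$, and put $s_r\coloneqq TF_0(r)$ and $t_r\coloneqq TF_1(r)$.
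Using Lemma~\ref{lem:rank}, say that at time $Tu$ machine $z$ devotes the
fraction $\Prob(D=d\mid U=u,Z=z)$ of its capacity to treatment $d$. Then all work
on $\mathsf A_r$ is done during $[s_{r-1},s_r]$, and all work on $\mathsf B_r$
during $[t_{r-1},t_r]$. This remains true if we reset $t_0$ to $0$, which we do.

Conversely, consider a timetable on $[0,T]$ in which each machine works on one
job at a time or idles, and jobs may be interrupted. Call it valid if no machine
starts a job before all machines have finished the preceding job of the same
sequence. A valid timetable defines $D$ as a function of $(Z,U)$. By
Lemma~\ref{lem:rank}, it yields an element of $\calI(P)$ in which $F_2$ is the
point mass at $0$ and $s_r,t_r$ are any times that separate consecutive jobs.

\paragraph{Step 2: The instance.}
There is one machine for each literal, one for each clause, and two clocks $c$
and $c'$. The clocks have no idle time, and every other machine has one unit. Job
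$\mathsf A_0$ has load $10N$ everywhere. Job $\mathsf B_{N+1}$ has load $10N+1$
on the clocks and $10N$ elsewhere. For $1\leq r\leq N$, round $r$ consists of
$(\mathsf A_r,\mathsf B_r)$. Its default loads are $(8,2)$ on $c$, $(2,8)$ on
$c'$ and $(5,5)$ elsewhere. A gadget modifies two consecutive rounds $r$ and
$r+1$ in one of the following ways.
\begin{itemize}
\item $\mathrm{Or}(z,w)$: On $c$, the load of $\mathsf A_r$ rises by $2$ and that
of $\mathsf A_{r+1}$ falls by $2$. Round $r+1$ has loads $(1,9)$ on $z$ and
$(9,1)$ on $w$.
\item $\mathrm{And}(z,w;x)$: On $x$, the load of $\mathsf A_r$ falls by $1$ and
that of $\mathsf A_{r+1}$ rises by $1$. Round $r$ has loads $(9,1)$ on $z$ and
$(1,9)$ on $w$.
\end{itemize}
We first place $\mathrm{Or}(z,\neg z)$ for each variable $z$. Then, for each
clause $x=z_1\vee z_2\vee z_3$, we place $\mathrm{And}(z_1,z_2;x)$ followed by
$\mathrm{And}(x,z_3;c)$. One default round is put before, between and after the
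gadgets, and $N$ is the total number of rounds. Let $g_r\coloneqq10N+10r$. The
total load of $\mathsf A_0$ and rounds $1,\dots,r$ is $g_r$ on every machine,
with two exceptions in the middle of a gadget: it is $g_r+2$ on $c$ in an Or, and
$g_r-1$ on $x$ in an And. On each machine, the loads and the idle time add up to
$T$, so $P$ is a probability table.

\paragraph{Step 3: The identified set is not empty.}
No load in a round exceeds $10$. During $[0,10N]$, give
$\mathsf B_1,\dots,\mathsf B_N$ consecutive slots of length $10$, and fill the
spare time with $\mathsf A_0$. During $[10N,20N]$, finish $\mathsf A_0$. During
$[20N,30N]$, give $\mathsf A_1,\dots,\mathsf A_N$ consecutive slots of length
$10$. The spare time in $[10N,30N]$ is exactly $10N$, and we fill it with
$\mathsf B_{N+1}$. In the last unit, the clocks finish $\mathsf B_{N+1}$ and the
other machines idle. This timetable is valid.

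\paragraph{Step 4: If some $F\in\calI(P)$ has $t_N>12N$, the formula is
satisfiable.}
By any time $\tau$, each clock has done exactly $\tau$ units of work. If
$t_N\leq s_0$, then up to time $t_N$ the clock $c$ can only work on
$\mathsf A_0,\mathsf B_1,\dots,\mathsf B_N$, of total load $12N$. Hence
$s_0<t_N$.

We first show that the two sequences advance together. The total load of
$\mathsf A_1,\dots,\mathsf A_i$ lies in $[8i-1,8i+2]$ on $c$ and equals $2i$ on
$c'$. That of $\mathsf B_1,\dots,\mathsf B_k$ is $2k$ on $c$ and $8k$ on $c'$.
Suppose $t_k\leq s_i\leq t_{k+1}$ with $0\leq i\leq N$ and $0\leq k<N$. Comparing
the work of the two clocks at time $s_i$ gives
\[
8i-1+2k\leq2i+8(k+1)\quad\text{and}\quad2i+8k\leq8i+2+2(k+1),
\]
so $k\in\{i-1,i\}$. It follows that $t_{r-1}\leq s_r$ for $1\leq r\leq N$ and,
as $s_0<t_N$, that $s_0\leq t_1$. Next, suppose $s_i\leq t_k\leq s_{i+1}$ with
$0\leq i<N$ and $k\leq N$. The comparison at time $t_k$ gives
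$2i+8k\leq8(i+1)+2+2k$, so $k\leq i+1$. For $r<N$, this rules out
$s_{r-1}\leq t_{r+1}\leq s_r$, so $s_{r-1}\leq t_r$ implies $s_r\leq t_{r+1}$. By
induction,
\begin{equation}\label{eq:lock}
\max\{s_{r-1},t_{r-1}\}\leq\min\{s_r,t_r\}\qquad\text{for }1\leq r\leq N.
\end{equation}

Let $I_z(\tau)$ be the idle time of $z$ up to $\tau$. It is nondecreasing and
equals $\tau$ minus the work done. Consider a gadget on rounds $r$ and $r+1$.

In $\mathrm{Or}(z,w)$, suppose $s_r\leq t_r$. At time $t_r$, the clock $c$ has
finished round $r$, so $t_r\geq g_r+2$. By \eqref{eq:lock}, $t_r\leq s_{r+1}$, so
$z$ has done at most $g_r+1$ units of work. Thus $I_z(t_r)\geq1$. If
$t_r\leq s_r$, the same argument gives $I_w(s_r)\geq1$.

In $\mathrm{And}(z,w;x)$, suppose $s_r\leq t_r$. At time $s_r\geq t_{r-1}$,
machine $z$ has done at least $g_r-1$ units of work and $x$ at most $g_r-1$. Thus
$I_x(s_r)\geq I_z(s_r)$. If $t_r\leq s_r$, the same argument gives
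$I_x(t_r)\geq I_w(t_r)$.

By \eqref{eq:lock}, these times occur in the order of the gadgets. For each
variable, declare false one literal whose machine has idled for a full unit at
its Or gadget, and declare the other true. If all literals of a clause $x$ were
false, its first And gadget would force $I_x\geq1$ and its second would force
$I_c\geq1$. This is impossible, so the assignment satisfies the formula.

\paragraph{Step 5: If the formula is satisfiable, $t_N=20N$ is attained.}
Fix a satisfying assignment. Mark the false literals, and mark each clause whose
first two literals are false. Every machine processes $\mathsf A_0$, then the
rounds in order, and then $\mathsf B_{N+1}$. A marked literal idles between the
two rounds of its Or gadget. A marked clause idles between the two rounds of its
first And gadget. All other idle time is placed at the end.

In each gadget, all machines process both rounds in the order
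$\mathsf A,\mathsf B$, or all process both in the order $\mathsf B,\mathsf A$. In
$\mathrm{Or}(z,w)$, we use the first order if $z$ is marked. Otherwise $w$ is
marked and we use the second. In $\mathrm{And}(z,w;x)$, we use the first order if
$z$ is unmarked or $x$ is marked. Otherwise $w$ is unmarked, by the marking rule
or because the clause is satisfied, and we use the second. We check validity
between rounds $r$ and $r+1$ for the first order. The check uses only that all
loads in the gadget, apart from the two unit loads, are at least $2$. It
therefore applies to the second order with $w$ in place of $z$.

In an Or, every machine finishes $\mathsf B_r$ by $g_r+2$ and hence $\mathsf A_r$
by $g_r$. No machine starts $\mathsf A_{r+1}$ before $g_r$. No machine starts
$\mathsf B_{r+1}$ before $g_r+2$, because $z$ idles before its unit load.

In an And, every machine finishes $\mathsf B_r$ by $g_r+1$. No machine starts
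$\mathsf A_{r+1}$ before $g_r-1$, and hence none starts $\mathsf B_{r+1}$ before
$g_r+1$. Every machine finishes $\mathsf A_r$ by $g_r-1$, except that a marked
$z$ finishes it at $g_r$. In that case $x$ is marked and idles, so no machine
starts $\mathsf A_{r+1}$ before $g_r$.

At every other boundary between rounds $r$ and $r+1$, each machine changes rounds
at time $g_r$ or $g_r+1$. Validity holds if all machines end round $r$ with a
unit of one sequence and begin round $r+1$ with a unit of the other. One of the
two rounds is a default round. Its loads are at least $2$, so its first and last
unit can be chosen freely, by splitting a job if necessary. Finally, all machines
finish $\mathsf A_0$ at the same time, and we let round $N$ end with a unit of
$\mathsf A_N$. Then time $g_N=20N$ separates $\mathsf B_N$ from
$\mathsf B_{N+1}$, and the timetable is valid.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}\label{proof:cover}

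\begin{proof}
(i) The event $\{F\in\calC_n\}$ depends only on the data, so we may compute its
probability in a model whose interventional CDFs are $F$. Given $Z_1,\dots,Z_n$,
the ranks of the $n$ units are then independent and uniform. By \eqref{eq:dkw}
and a union bound, with probability at least $1-\alpha$ their empirical CDF in
each cell $S_j$ is within $\eps_j$ of the uniform CDF. On this event, averaging
\eqref{eq:incl} over the cell gives \eqref{eq:ebetween} and \eqref{eq:ewithin}.
For $K=2$, a band that contains $F^-$ and $F^+$ contains all of $\calI(P)$, by
Theorem~\ref{thm:lattice}.

(ii) Almost surely, for every cell of positive probability, $\eps_j\to0$ and
$\hat G_d(\cdot\mid S_j)\to G_d(\cdot\mid S_j)$ uniformly. Fix such an outcome,
and let $F$ be the weak limit of elements $F^n\in\calC_n$ along a subsequence.
Then $F$ satisfies \eqref{eq:between}, and also \eqref{eq:within} if $K=2$, for
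every such cell. As before, this holds first at continuity points and then by
right-continuity. After multiplication by $\Prob(Z\in S)$, each inequality
compares two finite measures in $S$. By the monotone class theorem, it extends
from the algebra to all Borel sets. Proposition~\ref{prop:ineq} gives
$F\in\calI(P)$.

Along the subsequence, every limit point of $F_d^n(y)$ lies in
$[F_d(y-),F_d(y)]$. By compactness of $\calF^K$, almost surely
\[
\liminf_n\underline F_d(y)\geq\underline B_d(y-)\quad\text{and}\quad
\limsup_n\overline F_d(y)\leq\overline B_d(y).
\]
For the reverse inequalities in probability, apply (i) to elements of $\calI(P)$
that come arbitrarily close to the bounds at $y$, and use $\alpha_n\to0$.

(iii) Discard instrument values of probability zero. Every $F\in\calC_n$
satisfies \eqref{eq:between} and \eqref{eq:within} for singletons up to the error
\[
\zeta_n\coloneqq2\max_j\Big(\eps_j+\max_d
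\lVert\hat G_d(\cdot\mid S_j)-G_d(\cdot\mid S_j)\rVert_\infty\Big)
=O_P(n^{-1/2}).
\]
Cover the polytope $\calF^2$ by finitely many closed polytopes, on each of which
the weak order of every pair $F_0(y_0),F_1(y_1)$ is fixed. On each piece, the
constraints form a finite system of linear inequalities. If this system has no
solution in the piece, then by compactness the piece misses $\calC_n$ once
$\zeta_n$ is below a constant. Otherwise, by \eqref{eq:hoffman}, every element of
$\calC_n$ in the piece is within a constant multiple of $\zeta_n$ of $\calI(P)$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:rel}, Theorem~\ref{thm:width} and
Corollary~\ref{cor:cov}}\label{proof:width}

Since $U$ is uniform given $Z\in S_j$, we have
$A_j(\bv)=\sum_d\int_0^{v_d}\Pi_{j,d}(u)\dd u$. Hence $A_j$ is nondecreasing and
$1$-Lipschitz in each coordinate, and
\begin{equation}\label{eq:Abetween}
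\min_dv_d\leq A_j(\bv)\leq\max_dv_d.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:rel}]
For $K=2$, we have
$A_2(\bv)-A_1(\bv)=\int_{v_0}^{v_1}(\Pi_{2,1}-\Pi_{1,1})\dd u$, which gives the
first claim. For the second, write $\bv=u\one+t\mathbf w$ with $\min_dw_d=0$ and
$\max_dw_d=1$. The matrix $\Pi(u)$ is injective and maps $\one$ to $\one$, so
$\Pi(u)\mathbf w$ is not a constant vector. By compactness,
$\operatorname{osc}(\Pi(u)\mathbf w)\geq2\kappa$ for some $\kappa>0$ and all $u$
and $\mathbf w$. By uniform continuity,
$A(\bv)=u\one+t\,\Pi(u)\mathbf w+o(t)$ uniformly in $u$ and $\mathbf w$. Thus
$\rho(t)\geq\kappa t$ for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
For each $d$ and $j$, apply \eqref{eq:dkw} within the cell to the variable that
equals $Y$ if $D=d$ and $\max\calY+1$ otherwise. With probability at least
$1-\beta$, we obtain $|\hat G(\by\mid S_j)-G(\by\mid S_j)|\leq K\eps$ for all
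$\by$ and $j$. Work on this event and fix $F\in\calC_n$.

\paragraph{Step 1: A connected set that links $F$ to $F^*$.}
Let $\calY'$ be a compact interval with $\calY$ in its interior, and put
\[
\Gamma_d\coloneqq\bigcup_{y\in\calY'}[F_d(y-),F_d(y)]\times[F_d^*(y-),F_d^*(y)],
\qquad
\Gamma\coloneqq\{(\tau,\bv):(\tau,v_d)\in\Gamma_d\text{ for all }d\}.
\]
These sets are compact, because a CDF is upper semicontinuous and its left limit
is lower semicontinuous. For $\tau\in[0,1]$, the points $y\in\calY'$ with
$F_d(y-)\leq\tau\leq F_d(y)$ form a nonempty compact interval $[y',y'']$. The
section of $\Gamma_d$ at $\tau$ is therefore the interval
$[F_d^*(y'-),F_d^*(y'')]$, and every section of $\Gamma$ is a nonempty box. A
partition of $\Gamma$ into two nonempty compact sets would thus induce such a
partition of $[0,1]$. Hence $\Gamma$ is connected. It contains the origin.

\paragraph{Step 2: The map $A$ is nearly constant across cells on $\Gamma$.}
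Let $(\tau,\bv)\in\Gamma$, and let $\by$ be a corresponding vector of response
values. Applying \eqref{eq:ebetween} at $\by$ and in the limit from the left
gives
\[
G(\by\mid S_j)\geq\tau-(K+1)\eps,\qquad G(\by-\mid S_j)\leq\tau+(K+1)\eps.
\]
By Lemma~\ref{lem:rank}, the left sides are the values of $A_j$ at
$(F_d^*(y_d))_d$ and at $(F_d^*(y_d-))_d$. Both vectors are within $h$ of $\bv$
in each coordinate. Therefore
\begin{equation}\label{eq:flat}
|A_j(\bv)-\tau|\leq\delta\qquad\text{for all }j.
\end{equation}

\paragraph{Step 3: Conclusion.}
Let $\rho(t)>2\delta$. By \eqref{eq:flat}, $\operatorname{osc}A(\bv)\leq2\delta$
on $\Gamma$, so $\operatorname{osc}\bv$ never equals $t$ there. It is continuous
and vanishes at the origin. By connectedness, $\operatorname{osc}\bv<t$ on all of
$\Gamma$. Together with \eqref{eq:Abetween} and \eqref{eq:flat}, this gives
$|v_d-\tau|\leq t+\delta$. For any $d$ and $y$, some point of $\Gamma$ has
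$\tau=F_d(y)$ and $v_d=F_d^*(y)$, which proves the first bound. Letting
$t\downarrow2\delta/\kappa$ proves the second. For $F\in\calI(P)$, the same
argument applies with \eqref{eq:between} in place of \eqref{eq:ebetween} and
$\eps=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cov}]
The rank $U$ is uniform and independent of $(X,Z)$, and $Y\leq y$ if and only if
$U\leq F_D^*(y\mid X)$. Within each cell, the inclusions \eqref{eq:incl} thus
hold for $F^*(\cdot\mid x_0)$ after each rank threshold is loosened by $\eta$.
The proof of Theorem~\ref{thm:cover}(i) then gives coverage. In Step~2 above,
\eqref{eq:ebetween} contributes an additional error $\eta$, and the passage from
$G$ to $A_j$ contributes at most $K\eta$. So \eqref{eq:flat} holds with the
enlarged $\delta$, and the rest is unchanged.
\end{proof}

\subsection{Proof of the statement in Example~\ref{ex}}\label{proof:ex}

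\begin{proof}
Let $c\coloneqq(1+\kappa)/2$. Take integers $r\geq0$ and $s\geq1$ with $r+s<\ell$
and $\kappa s\leq1-c$, and let $N\coloneqq\{1,\dots,s\}$. Define $F^{r,s}$ on
$\{0,\dots,\ell\}$ by $\ell F_0^{r,s}(r+i)=r+a(i)$ and
$\ell F_1^{r,s}(r+k)=r+b(k)$, where
\[
a(i)\coloneqq\begin{cases}c(s+i),&i\in N,\\i,&i\notin N,\end{cases}\qquad
b(k)\coloneqq\begin{cases}ck,&k\in N,\\k,&k\notin N.\end{cases}
\]
We show that $F^{r,s}\in\calI(P_{\ell,\kappa})$. All increments of $a$ and $b$
are at least $c$; in particular, $a(s+1)-a(s)=1-\kappa s\geq c$. Every value of
$(Y,D)$ has conditional probability at most $c/\ell$, so \eqref{eq:within} holds.

Condition \eqref{eq:between} requires $g\coloneqq\lambda i+(1-\lambda)k$ to lie
between $a(i)$ and $b(k)$ for $\lambda\in\{c,1-c\}$. This is clear if
$i,k\notin N$. In the other cases, using $c-(1-c)=\kappa$ and
$\kappa s\leq1-c$,
\begin{align*}
i,k\in N:&\quad b(k)\leq(1-c)(i+k)\leq g\leq c(i+k)\leq a(i),\\
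i\leq0,\ k\in N:&\quad a(i)=i\leq g\leq ck=b(k),\\
i>s,\ k\in N:&\quad b(k)\leq k\leq g\leq i=a(i),\\
i\in N,\ k\leq0:&\quad b(k)=k\leq g\leq ci\leq a(i),\\
i\in N,\ k>s:&\quad a(i)\leq ci+(1-c)(s+1)\leq g\leq k=b(k).
\end{align*}
Proposition~\ref{prop:ineq} gives $F^{r,s}\in\calI(P_{\ell,\kappa})$.

For $\kappa\leq1/5$, we may take $s=2$ and the $\lfloor\ell/3\rfloor$ values
$r=0,3,6,\dots$ with $r+2<\ell$. Each $F^{r,2}$ satisfies $F^{r,2}\succeq F^*$
and differs from $F^*$ only on its own block. By Theorem~\ref{thm:lattice}, any
collection of blocks can be modified at once. The difference
$F_0(r+1)-F_1(r+2)$ is positive on a modified block and negative on an unmodified
one. It never vanishes on $\calI(P_{\ell,\kappa})$, because \eqref{eq:between}
would then force $G((r+1,r+2)\mid\{z\})$ to be the same for both $z$. Different
collections therefore lie in different connected components.
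\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{proof:lower}

\begin{proof}
First take $r=0$ and $s=\min\{\ell-1,\lfloor1/(3\kappa)\rfloor\}$ in
Appendix~\ref{proof:ex}. This is allowed since $\kappa s\leq1/3\leq1-c$. Both
$F^*$ and $F^{0,s}$ belong to $\calI(P_{\ell,\kappa})$, so the band contains both
with probability at least $1-2\alpha$. They satisfy
\begin{equation}\label{eq:gap1}
F_1^*(s)-F_1^{0,s}(s)=\frac{(1-c)s}{\ell}\geq\frac{s}{3\ell}
\geq\frac1{18}\min\Big\{1,\frac1{\kappa\ell}\Big\}.
\end{equation}

Next, for $\theta\in[0,1/2]$, let $q_1(u)\coloneqq u+\theta\min\{u,1-u\}$ and
$q_0(u)\coloneqq2u-q_1(u)$. Let $U$ be uniform and independent of
$Z\sim\operatorname{Bernoulli}(1/2)$, and set
\[
\Prob(D=d\mid U=u,Z=z)\coloneqq\tfrac12q_d'(u)+(2d-1)(z-\tfrac12)\kappa,\qquad
W\coloneqq q_D(U),\qquad Y\coloneqq\lceil\ell W\rceil.
\]
The two probabilities are nonnegative and add up to one. This is a rank invariant
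model. Call its observational law $P^\theta$ and its interventional CDFs
$F^\theta$, so that $P^0=P_{\ell,\kappa}$ and $F^0=F^*$.

Given $Z=z$, the density of $(W,D)$ at $(w,d)$ is
$\frac12+(2d-1)(z-\frac12)\kappa/q_d'(q_d^{-1}(w))$. At $\theta=0$ it is at least
$1/3$, and it differs from that value by at most $\kappa\theta$, because
$|1/q_d'-1|\leq2\theta$. The $\chi^2$-divergence between the laws of $(Z,D,W)$ is
thus at most $6\kappa^2\theta^2$, and rounding $W$ cannot increase it. Choose
$\theta\coloneqq\min\{1/2,1/(7\kappa\sqrt n)\}$. By \eqref{eq:pinsker}, the laws
of the two samples are within $\sqrt3/7<1/4$ in total variation. Under $P^0$, the
band therefore contains both $F^0$ and $F^\theta$ with probability at least
$3/4-2\alpha$. At $y=\lfloor\ell/2\rfloor$ we have $y/\ell\in[1/3,1/2]$, so
\begin{equation}\label{eq:gap2}
F_1^0(y)-F_1^\theta(y)=\frac y\ell\cdot\frac\theta{1+\theta}\geq\frac{2\theta}9
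\geq\frac2{63}\min\Big\{1,\frac1{\kappa\sqrt n}\Big\}.
\end{equation}
The larger of the bounds \eqref{eq:gap1} and \eqref{eq:gap2} is at least the
claimed value.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comp}}\label{proof:comp}

\begin{proof}
Each class boundary is of the form $y$ or $y-$, so \eqref{eq:ebetween} and
\eqref{eq:ewithin} imply their versions at the class boundaries. Conversely, a
point inside a gap has the same empirical counts as both boundaries of the gap,
and $F_d$ lies between its values at these boundaries. Each constraint at such a
point thus follows from the same constraint at one of the two boundaries. Hence
$F\in\calC_n$ if and only if the array
$0=p_{d,0}\leq\dots\leq p_{d,\ell}=1$ satisfies \eqref{eq:finite}, and also
\eqref{eq:incr} if $K=2$. We call such arrays feasible.

Mass can be placed freely within a class. So $\overline F_d(y)$ is the largest
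feasible $p_{d,i}$, where $i$ counts the classes that meet $(-\infty,y]$.
Likewise, $\underline F_d(y)$ is the smallest feasible $p_{d,i}$, where $i$
counts the classes contained in $(-\infty,y]$.

\paragraph{The case $K=2$.}
The tables $m$, $M$ and $e_d$ take $O(J\ell^2)$ operations. The table $w_d$ is a
longest-path computation in an acyclic graph and takes $O(\ell^3)$. It satisfies
$w_d(i,k)\geq w_d(i,r)+w_d(r,k)$ for $i\leq r\leq k$. Consequently, the pair
$(a,b)$ in Algorithm~\ref{alg} satisfies \eqref{eq:incr} initially and after
every update.

Every feasible array satisfies $p_{0,i}\leq a_i$ and $p_{1,i}\geq b_i$
throughout. Initially this follows from \eqref{eq:incr} and the boundary values.
If (R0) applies to $(i,k)$, then $p_{1,k}\geq b_k>m(i,k)$. So \eqref{eq:finite}
forces $p_{0,i}\leq m(i,k)$, and \eqref{eq:incr} gives
$p_{0,r}\leq m(i,k)-w_0(r,i)$ for $r\leq i$. The argument for (R1) is symmetric.

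At termination, each rule either does not apply to $(i,k)$ or has been used on
it. As $a$ only decreases and $b$ only increases, \eqref{eq:finite} holds in both
cases. If a feasible array exists, the inequalities $p_0\leq a$ and $p_1\geq b$
and the initialization show that the final test is passed. If the test is passed,
$(a,b)$ is feasible, and hence it is the greatest feasible array.

There are at most $2(\ell+1)^2$ updates, each of cost $O(\ell)$. Since $m$ and
$M$ are nondecreasing, it suffices to try (R0) at the smallest unused $i$ for
each $k$, and (R1) at the largest unused $k$ for each $i$. The next update is
therefore found in $O(\ell)$ operations.

\paragraph{The case $K\geq3$.}
Consider the graph on $\{1,\dots,\ell\}^K$ with an edge $\bi\to\bi'$ whenever
$\bi'$ arises by raising one coordinate $i_d$ by one. This edge carries the
unknown $p_{d,i_d}$ and the interval $[M(\bi'-\one),m(\bi)]$. A path from $\one$
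to $\ell\one$ carries every unknown once. We claim that an array is feasible if
and only if, along some such path, its entries are nondecreasing and lie in their
intervals.

Given a feasible array, sort its unknowns, breaking ties consistently with the
order within each treatment. This defines a path. On its edge $\bi\to\bi'$, the
entry $p_{d,i_d}$ is the minimum of the entries indexed by $\bi$ and the maximum
of those indexed by $\bi'-\one$. By \eqref{eq:finite}, it lies in its interval.

Conversely, take such a path and any $\bk\in\{0,\dots,\ell\}^K$. The first
inequality in \eqref{eq:finite} is trivial at $\bk$ if some $k_d=0$ or
$\bk=\ell\one$. Otherwise, the path leaves the box $\{\bi\leq\bk\}$ along an edge
with $i_d=k_d$, and $p_{d,k_d}\leq m(\bi)\leq m(\bk)$. The second inequality is
trivial if some $k_d=\ell$ or $\bk=0$. Otherwise, the path enters the box
$\{\bi'\geq\bk+\one\}$ along an edge with $i_d=k_d$, and
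$p_{d,k_d}\geq M(\bi'-\one)\geq M(\bk)$. This proves the claim.

Both interval endpoints are nondecreasing along a path. If all intervals on a
path are nonempty, choosing all lower endpoints or all upper endpoints therefore
gives a feasible array. So the extreme values of $p_{d,i}$ are the extreme
endpoints over the edges that carry it and lie on such a path. One forward and
one backward graph search find these edges, with $O(KJ(\ell+1)^K)$ operations in
total.
\end{proof}

\section{Auxiliary results}

We use three standard inequalities. The empirical CDF $\hat\Phi_n$ of $n$
independent draws from any CDF $\Phi$ satisfies \citep{massart1990}
\begin{equation}\label{eq:dkw}
\Prob(\lVert\hat\Phi_n-\Phi\rVert_\infty>\eps)\leq2e^{-2n\eps^2}.
\end{equation}
For every nonempty polyhedron $R=\{x:Wx\leq b\}$, there is a constant $C$ such
that \citep{hoffman1952}
\begin{equation}\label{eq:hoffman}
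\operatorname{dist}(x,R)\leq C\lVert(Wx-b)_+\rVert_\infty\qquad\text{for all }x.
\end{equation}
Finally, Pinsker's inequality and the bound $\operatorname{KL}\leq\chi^2$ give,
for probability measures $\mu$ and $\nu$,
\begin{equation}\label{eq:pinsker}
\operatorname{TV}(\mu^{\otimes n},\nu^{\otimes n})\leq
\sqrt{n\,\chi^2(\mu\,\Vert\,\nu)/2}.
\end{equation}

\end{document}
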